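# A short proof of the eigenvalue asymptotics for the exterior Landau–Neumann Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persson determined the rate at which the eigenvalues of the magnetic Neumann Laplacian outside a compact obstacle in $\mathbb R^{2d}$ accumulate at the Landau levels. We give a short proof of his theorem, for every dimension $2d$ and every Landau level, from textbook facts. The proof uses no Green function, layer potentials, boundary traces or pseudodifferential operators, and it quotes no results on Toeplitz operators. It also applies to obstacles with merely continuous boundary, and to bounded Robin coefficients on Lipschitz boundaries.

## 1. Introduction

### The theorem

Let $B>0$ and
$$D=-i\nabla-\tfrac B2(-x_2,x_1,\dots,-x_{2d},x_{2d-1}).$$
For an open set $U\subset\mathbb R^{2d}$ put $H(U)=\{u\in L^2(U):Du\in L^2(U)\}$. Let $L_U$ be the self-adjoint operator of the form $\int_U|Du|^2$ on $H(U)$. It is the operator $D^2$ with the magnetic Neumann condition $\mathbf n\cdot Du=0$.

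The spectrum of $L=L_{\mathbb R^{2d}}$ consists of the Landau levels $\Lambda_\mu=B(2\mu+d)$, $\mu=0,1,\dots$, each of infinite multiplicity. We set $\Lambda_{-1}=-\infty$. Eigenvalues are always counted with multiplicity, and $\operatorname{Cap}$ denotes logarithmic capacity.

**Theorem.** *Let $K$ be the closure of a nonempty bounded open subset of $\mathbb R^{2d}$ with smooth boundary. Let $\Omega=\mathbb R^{2d}\setminus K$ and $\mu\ge0$.*

*(a) The essential spectrum of $L_\Omega$ is the set of Landau levels. For $0<\varepsilon<2B$, the operator $L_\Omega$ has finitely many eigenvalues in $(\Lambda_\mu,\Lambda_\mu+\varepsilon)$.*

*(b) Let $l_1\le l_2\le\cdots$ be the eigenvalues of $L_\Omega$ in $(\Lambda_{\mu-1},\Lambda_\mu)$. If $d=1$, then*
$$\lim_{j\to\infty}\big(j!\,(\Lambda_\mu-l_j)\big)^{1/j}=\tfrac B2(\operatorname{Cap}K)^2 .$$

*(c) For every $d\geq 1$,*
$$\#\{j:l_j<\Lambda_\mu-\lambda\}\sim\binom{\mu+d-1}{d-1}\frac1{d!}\left(\frac{|\ln\lambda|}{\ln|\ln\lambda|}\right)^d,\qquad\lambda\searrow0 .$$

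These are Theorems 3.1 and 3.2 of Persson [P], without the assumption that $K$ is simply connected. The range in (a) is written there as $0<\varepsilon<dB$. For $d\ge3$ the values $\varepsilon\ge2B$ must be excluded, because by (c) the eigenvalues accumulate from below at $\Lambda_{\mu+1}=\Lambda_\mu+2B$.

### Previous proofs

Persson's argument was extended to Robin conditions by Kachmar and Persson [KP]. It was written out in full, for smooth Robin coefficients, by Goffeng, Kachmar and Persson Sundqvist [GKP]. These proofs have three parts.

1. A resolvent difference is reduced to an elliptic pseudodifferential operator on $\partial K$. This uses the Green function, layer potentials and Dirichlet-to-Neumann maps.
2. The perturbation results [BS, Theorem 9.4.7] and [PR, Proposition 2.2] are quoted to pass to a single Landau level.
3. The eigenvalue asymptotics of Toeplitz operators are quoted from Filonov and Pushnitski [FP] for $d=1$, and from Melgaard and Rozenblum [MR] for $d>1$.

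The planar Dirichlet problem had been solved earlier by Pushnitski and Rozenblum [PR]. Bruneau and Raikov [BR] treat the analogous question for the spectral shift function in $\mathbb R^3$, for both boundary conditions.

### What is new

We replace each of the three parts, including the quoted results, by one short lemma that is proved in full.

1. We fill the obstacle with *one half* of its Neumann form. The lower bound for the resolvent difference, which in [P, GKP] comes from ellipticity on the boundary, is then read off from an identity.
2. We apply the ordinary min–max principle to a quadratic polynomial of the resolvent. One inequality gives both the absence of accumulation from above and the reduction to one Landau level.
3. We use that the unitary map from Fock space onto a Landau level *and its inverse* are differential operators. This handles all levels at once, and leaves only elementary estimates for entire functions.

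The authors of [GKP, Remark 1.4] observe that any considerable reduction of their smoothness assumptions would need a new approach or a perturbation result. Section 6 obtains such a reduction from the same proof.

Several ideas are borrowed. The comparison of resolvents follows [PR, P]. Localization by a cut-off appears in [PR, §5.1] and [BR, Lemma 4.1]. Obtaining a lower bound by changing the form inside the obstacle is in the spirit of [PR, §5.2]; compare also [BR]. Locating eigenvalues with a quadratic polynomial is the classical device of Temple and Kato [K]. Comparison with rotation-invariant sets is used in [RW, MR]. The test spaces in the capacity computation are those of Parfenov [Pa] and [FP].

### Tools and conventions

We use the min–max principle, Weyl's theorem on the essential spectrum, Rellich's theorem, interior elliptic estimates, and the standard description of the Landau eigenspaces recalled in Section 4.

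Write $\|f\|_E=\max_E|f|$. For (b) we also use two classical facts of Fekete and Szegő about a compact set $E\subset\mathbb C$ of positive capacity [R, §5.5].

**(F1)** $\displaystyle\operatorname{Cap}E=\lim_{n\to\infty}\ \max_{\zeta_1,\dots,\zeta_n\in E}\ \prod_{i<j}|\zeta_i-\zeta_j|^{2/(n(n-1))}$.

**(F2)** Every monic polynomial $p$ of degree $n$ satisfies $\|p\|_E\ge(\operatorname{Cap}E)^n$. There are monic polynomials $p_n$ of degree $n$, with all zeros in $E$, such that $\|p_n\|_E^{1/n}\to\operatorname{Cap}E$.

The dilation $x\mapsto\sqrt{B/2}\,x$ changes the field strength to $2$, divides all eigenvalues by $B/2$, and multiplies $(\operatorname{Cap}K)^2$ by $B/2$. A translation changes $D$ only by a gauge transformation. We may therefore assume that
$$B=2,\qquad 0\in K^\circ .$$

Fix $\mu$ and put $\mathcal L=\ker(L-\Lambda_\mu)$. We write $q[u]=q(u,u)$ for a form $q$, and $T[u]=\langle Tu,u\rangle$ for an operator $T$. The letters $c,C$ denote positive constants that may change from line to line.

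## 2. The resolvent difference

Let $q_U(u,v)=\int_U(Du\cdot\overline{Dv}+u\bar v)$ and $q=q_{\mathbb R^{2d}}$. For bounded $U$, the norm $q_U[u]^{1/2}$ is equivalent to $\|u\|_{H^1(U)}$. Consider the closed form
$$\tilde q=q_\Omega+\tfrac12q_{K^\circ}\qquad\text{on}\qquad\tilde H=H(\Omega)\oplus H(K^\circ)\supset H(\mathbb R^{2d}).$$
The operators of $q$ and $\tilde q$ in $L^2(\mathbb R^{2d})$ have the inverses
$$R=(L+1)^{-1},\qquad\tilde R=(L_\Omega+1)^{-1}\oplus2(L_{K^\circ}+1)^{-1}.$$
The second summand of $\tilde R$ is compact by Rellich's theorem.

**Lemma 1.** *The operator $V=\tilde R-R$ is nonnegative and compact. For every bounded open set $U\supset K$ there are $c,C>0$ such that*
$$c\|g\|_{L^2(K)}^2\le V[g]\le C\|g\|_{H^1(U)}^2,\qquad g\in\mathcal L.\tag{1}$$

*Proof.* Let $g\in L^2(\mathbb R^{2d})$, $u=Rg$ and $w=Vg$. Then
$$q(u,v)=\langle g,v\rangle\quad(v\in H(\mathbb R^{2d})),\qquad\tilde q(u+w,v)=\langle g,v\rangle\quad(v\in\tilde H).$$
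Taking $v=u$ in both equations gives $\tilde q(w,u)=q[u]-\tilde q[u]=\frac12q_{K^\circ}[u]$. Taking $v=w$ in the second then gives
$$V[g]=\tfrac12q_{K^\circ}[u]+\tilde q[w].\tag{2}$$
In particular, $V\ge0$.

Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $K$. The function $v=(1-\chi)w$ vanishes near $K$. So it is admissible in both equations, and $\tilde q(u,v)=q(u,v)$. Hence $\tilde q(w,v)=0$, and
$$\begin{aligned}\tilde q[w]=\tilde q(w,\chi w)&=\langle g,\chi w\rangle-\tilde q(u,\chi w)\\&\le\|g\|_{L^2(U)}\|\chi w\|+C\|u\|_{H^1(U)}\,\tilde q[w]^{1/2}.\end{aligned}\tag{3}$$

If $g\in\mathcal L$, then $u=g/(\Lambda_\mu+1)$. Since $\|\chi w\|\le C\tilde q[w]^{1/2}$, (3) gives $\tilde q[w]\le C\|g\|_{H^1(U)}^2$. Both inequalities in (1) now follow from (2).

For compactness, take $U$ to be a ball and let $g_n\to0$ weakly in $L^2$. By interior regularity $R:L^2\to H^2(U)$ is bounded, so $Rg_n\to0$ in $H^1(U)$ by Rellich's theorem. The map $V:L^2\to\tilde H$ is also bounded. Thus $\tilde q[Vg_n]$ is bounded, and $\|\chi Vg_n\|\to0$ by Rellich's theorem on $U\cap\Omega$ and $K^\circ$. By (2) and (3), $\|V^{1/2}g_n\|^2=V[g_n]\to0$. Hence $V$ is compact. ∎

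## 3. Reduction to one eigenspace

**Lemma 2.** *Let $\tau>0$, and let $A$ be a bounded self-adjoint operator with no spectrum in $\{0<|s|<4\tau\}$. Let $P$ be the orthogonal projection onto $\ker A$. Let $V\ge0$ be compact, and suppose that $PVP$ has infinitely many positive eigenvalues $t_1\ge t_2\ge\cdots$.*

*Then $S=A+V$ has finitely many eigenvalues in $(-\tau,0)$ and infinitely many eigenvalues $s_1\ge s_2\ge\cdots$ in $(0,\tau)$. For some $k$ and $C$,*
$$\tfrac12t_{j+k}\le s_j\le Ct_{j-k},\qquad j>k.$$

*Proof.* By Weyl's theorem, the spectrum of $S$ in $\{0<|s|<4\tau\}$ is discrete. Put
$$F_\pm=\pm\tau S-S^2.$$
The positive spectrum of $F_+$ comes exactly from the eigenvalues of $S$ in $(0,\tau)$, and that of $F_-$ from the eigenvalues in $(-\tau,0)$.

Let $Q=I-P$. Let $M$ be the space of all $x$ such that both $Px$ and $Qx$ are orthogonal to the eigenvectors of $V$ with eigenvalue greater than $\tau/2$. It has finite codimension $k$. For $x\in M$,
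$$\|Vx\|^2\le\tfrac\tau2V[x],\qquad V[x]\le2V[Px]+2V[Qx]\le2V[Px]+\tau\|Qx\|^2.\tag{4}$$

We always have $\|Sx\|^2\ge\frac12\|Ax\|^2-\|Vx\|^2$, and the gap assumption gives $\pm\tau A-\frac12A^2\le-4\tau^2Q$. Therefore
$$F_\pm[x]\le-4\tau^2\|Qx\|^2+\left(\tfrac12\pm1\right)\tau V[x],\qquad x\in M.\tag{5}$$
In particular $F_-[x]\le0$ on $M$, so $S$ has at most $k$ eigenvalues in $(-\tau,0)$.

By (4) and (5), and because $Sx=Vx$ on $\ker A$,
$$\begin{aligned}F_+[x]&\le3\tau V[Px]&&\text{for }x\in M,\\F_+[x]&=\tau V[x]-\|Vx\|^2\ge\tfrac\tau2V[x]&&\text{for }x\in M\cap\ker A.\end{aligned}$$
By min–max, $F_+$ has infinitely many positive eigenvalues $\phi_1\ge\phi_2\ge\cdots$, and
$$\tfrac\tau2t_{j+k}\le\phi_j\le3\tau t_{j-k},\qquad j>k.$$
The $\phi_j$ are the numbers $s_i(\tau-s_i)$ arranged in decreasing order. Hence $(\tau-s_1)s_j\le\phi_j\le\tau s_j$, and the lemma follows. ∎

## 4. Eigenvalues on one Landau level

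Put $m=\binom{\mu+d-1}{d-1}$ and $\nu(\lambda)=|\ln\lambda|/\ln|\ln\lambda|$.

**Lemma 3.** *Let $V$ be as in Lemma 1, and let $t_1\ge t_2\ge\cdots$ be the eigenvalues of its compression to $\mathcal L$. Then*
$$\#\{j:t_j>\lambda\}\sim\frac m{d!}\,\nu(\lambda)^d,\qquad\lambda\searrow0.\tag{6}$$
*If $d=1$, then also*
$$\ln t_j=-\ln j!+2j\ln\operatorname{Cap}K+o(j).\tag{7}$$

*Proof.* **Passing to entire functions.** Put $z_j=x_{2j-1}+ix_{2j}$. Let $\mathcal F$ be the Fock space of entire functions $f=\sum_\alpha\xi_\alpha z^\alpha:\mathbb C^d\to\mathbb C^m$, with norm
$$\|f\|^2=\pi^{-d}\int|f|^2e^{-|z|^2}=\sum_\alpha\alpha!\,|\xi_\alpha|^2.$$
Index the components of $f$ by the $m$ multi-indices $\kappa$ with $|\kappa|=\mu$.

The operators $b_j=\partial_{\bar z_j}+z_j/2$ and $b_j^*=-\partial_{z_j}+\bar z_j/2$ satisfy $[b_j,b_k^*]=\delta_{jk}$ and $L=4\sum_jb_j^*b_j+2d$. The standard description of the Landau eigenspaces says that the formulas
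$$u=\sum_{|\kappa|=\mu}\frac{(b^*)^\kappa\big(e^{-|z|^2/2}f_\kappa\big)}{\sqrt{\pi^d\kappa!}},\qquad f_\kappa=\sqrt{\frac{\pi^d}{\kappa!}}\;e^{|z|^2/2}\,b^\kappa u$$
define a unitary map $f\mapsto u$ of $\mathcal F$ onto $\mathcal L$ and its inverse. (See, for example, [PR, §4.2] for $d=1$. The general case follows by taking tensor products.)

Let $K_\pm$ be compact sets with $K_-\subset K^\circ$ and $K\subset K_+^\circ$. Choose an open set $U\supset K$ with $\overline U\subset K_+^\circ$. The first formula and Cauchy's estimates give $\|u\|_{H^1(U)}\le C\|f\|_{K_+}$. The second formula and interior estimates for the elliptic equation $Lu=\Lambda_\mu u$ give $\|f\|_{K_-}\le C\|u\|_{L^2(K)}$. So (1) yields
$$c\|f\|_{K_-}^2\le V[u]\le C\|f\|_{K_+}^2.\tag{8}$$

**Proof of (6).** Take $K_-$ and $K_+$ to be closed polydiscs centred at $0$, with a small radius $r$ and a large radius $\rho$. Parseval's identity on the torus and the Cauchy–Schwarz inequality give
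$$\|f\|_{K_-}^2\ge\sum_\alpha|\xi_\alpha|^2r^{2|\alpha|},\qquad\|f\|_{K_+}^2\le C\sum_\alpha|\xi_\alpha|^2(2\rho)^{2|\alpha|}.$$
Thus the compression of $V$ lies between two diagonal operators. Each has eigenvalues of the form $h_\alpha=C\theta^{|\alpha|}/\alpha!$ with $\theta>0$, repeated $m$ times.

Since $d^{-|\alpha|}|\alpha|!\le\alpha!\le|\alpha|!$, we have $-\ln h_\alpha\sim|\alpha|\ln|\alpha|$ as $|\alpha|\to\infty$. Also $\nu\ln\nu\sim|\ln\lambda|$ for $\nu=\nu(\lambda)$. Hence, for fixed $\eta\in(0,1)$ and small $\lambda$,
$$h_\alpha>\lambda\ \text{ if }|\alpha|\le(1-\eta)\nu,\qquad h_\alpha<\lambda\ \text{ if }|\alpha|\ge(1+\eta)\nu.$$
There are $\binom{n+d}d\sim n^d/d!$ multi-indices with $|\alpha|\le n$. Now (6) follows by min–max, on letting $\eta\to0$.

**Proof of (7).** Here $d=m=1$. Let $K_\pm$ be any sets as in (8) with $\operatorname{Cap}K_->0$, and choose $\rho$ with $K_+\subset\{|z|\le\rho\}$.

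*Upper bound.* Let $p_n$ be the polynomials of (F2) for $K_+$. The $f\in\mathcal F$ for which $f/p_n$ is entire form a subspace of codimension $n$. By Cauchy–Schwarz, $|f(z)|\le e^{|z|^2/2}\|f\|$. For $f$ in this subspace and $n>\rho^2$, the maximum principle for $f/p_n$ in the disc $|z|\le\sqrt n$ gives
$$\|f\|_{K_+}\le\|p_n\|_{K_+}\frac{e^{n/2}}{(\sqrt n-\rho)^n}\,\|f\|.$$
By (8), min–max and $(n!)^{1/n}\sim n/e$,
$$\limsup_{n\to\infty}\,(n!\,t_{n+1})^{1/n}\le(\operatorname{Cap}K_+)^2.$$

*Lower bound.* Let $\zeta_0,\dots,\zeta_n\in K_-$ maximize $\prod_{i<j}|\zeta_i-\zeta_j|$, and put $\omega_i(z)=\prod_{j\ne i}(z-\zeta_j)$. By maximality and (F2),
$$|\omega_i(\zeta_i)|=\|\omega_i\|_{K_-}\ge(\operatorname{Cap}K_-)^n.$$
We have $|\omega_i(z)|\le(|z|+\rho)^n$. So Minkowski's inequality in $L^{2n}(\pi^{-1}e^{-|z|^2}dx)$ gives $\|\omega_i\|\le\big((n!)^{1/(2n)}+\rho\big)^n$. Every polynomial $f$ of degree at most $n$ equals $\sum_if(\zeta_i)\,\omega_i/\omega_i(\zeta_i)$, and therefore
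$$\|f\|\le(n+1)\left(\frac{(n!)^{1/(2n)}+\rho}{\operatorname{Cap}K_-}\right)^n\|f\|_{K_-}.$$
These polynomials form a space of dimension $n+1$. By (8) and min–max,
$$\liminf_{n\to\infty}\,(n!\,t_{n+1})^{1/n}\ge(\operatorname{Cap}K_-)^2.$$

*Choice of $K_\pm$.* Let $X$ be a smooth compactly supported vector field that points strictly into $K$ along $\partial K$. For small $\delta>0$, the map $\Phi=\mathrm{id}+\delta X$ is a homeomorphism of the plane that changes distances by factors $1+O(\delta)$ and maps $K$ into $K^\circ$. So we may take $K_-=\Phi(K)$ and $K_+=\Phi^{-1}(K)$. By (F1), $\operatorname{Cap}K_\pm\to\operatorname{Cap}K$ as $\delta\to0$.

Hence $(n!\,t_{n+1})^{1/n}\to(\operatorname{Cap}K)^2$, which is equivalent to (7). ∎

## 5. Proof of the theorem

Both $\tilde R-R$ and the second summand of $\tilde R$ are compact. By Weyl's theorem, $L_\Omega$ and $L$ therefore have the same essential spectrum.

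Apply Lemma 2 to $A=R-(\Lambda_\mu+1)^{-1}$ and $V=\tilde R-R$, with $\tau$ small. Here $\ker A=\mathcal L$, and the $t_j$ are those of Lemma 3. They are all positive by (6).

The compact summand of $\tilde R$ contributes only finitely many eigenvalues of $S=\tilde R-(\Lambda_\mu+1)^{-1}$ in $(-\tau,\tau)$. The other summand contributes the numbers
$$\frac1{l+1}-\frac1{\Lambda_\mu+1}=\frac{\Lambda_\mu-l}{(l+1)(\Lambda_\mu+1)},$$
where $l$ runs over the eigenvalues of $L_\Omega$. By Lemma 2, these $l$ do not accumulate at $\Lambda_\mu$ from above. This proves (a) for every $\mu$.

By (a) and $L_\Omega\ge0$, the $l_j$ can accumulate only at $\Lambda_\mu$. Lemma 2 now shows that there are infinitely many of them and that, for some $k$,
$$c\,t_{j+k}\le\Lambda_\mu-l_j\le C\,t_{j-k}\qquad\text{for all large }j.$$
Neither (6) nor (7) is affected by a fixed shift of the index or by a constant factor. Indeed, $\nu(C\lambda)\sim\nu(\lambda)\to\infty$, and $\ln(j\pm k)!-\ln j!=o(j)$. So (6) and (7) hold with $\Lambda_\mu-l_j$ in place of $t_j$. Since $B=2$, these are statements (c) and (b). ∎

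## 6. Rough boundaries and Robin conditions

This section is not needed for the theorem above.

**Corollary.** *Statements (a)–(c) also hold in the following two cases.*

*(i) The boundary $\partial K$ is locally the graph of a continuous function, with $K$ on one side.*

*(ii) The boundary is Lipschitz, and $L_\Omega$ is replaced by the Robin operator with form $\int_\Omega|Du|^2+\int_{\partial K}\gamma|u|^2\,dS$, where $\gamma\in L^\infty(\partial K;\mathbb R)$.*

Statement (a) in case (ii) is [GKP, Theorem 1.1].

*Proof.* (i) Smoothness was used only to know that $\partial K$ is a null set, to apply Rellich's theorem, and to obtain $\Phi(K)\subset K^\circ$. Continuous graphs are null sets. The embedding $H^1\subset L^2$ is compact on bounded open sets with continuous boundary [EE, Theorem V.4.17].

To construct $\Phi$, cover $\partial K$ by finitely many open sets $O_i$, with unit vectors $e_i$ and a number $h_0>0$, such that $x+he_i\in K^\circ$ whenever $x\in K\cap O_i$ and $0<h<h_0$. Take $0\le\varphi_i\in C_c^\infty(O_i)$ with $\sum\varphi_i>0$ on $\partial K$, and let $X=\sum\varphi_ie_i$.

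Go from $x\in K$ to $\Phi(x)$ by making the steps $\delta\varphi_i(x)e_i$ one at a time. For $\delta$ small, uniformly in $x$, each nonzero step starts in $K\cap O_i$ and so ends in $K^\circ$. If all steps vanish, then $x\in K^\circ$ already. Thus $\Phi(K)\subset K^\circ$.

(ii) Replace the term $u\bar v$ in $q_U$ by $\beta u\bar v$. By the trace inequality we can choose $\beta\ge1$ so large that
$$\int_{\partial K}|\gamma||v|^2\,dS\le\tfrac14q_U[v],\qquad v\in H(U),$$
for both $U=\Omega$ and $U=K^\circ$. Add $\int_{\partial K}\gamma u\bar v\,dS$ to $\tilde q(u,v)$, with traces taken from $\Omega$.

Then $\tilde q$ is still comparable to $q_\Omega+q_{K^\circ}$. The first term in (2) becomes $q[u]-\tilde q[u]$, which lies between $\frac14q_{K^\circ}[u]$ and $\frac34q_{K^\circ}[u]$. Estimate (3) remains true by the trace inequality. So Lemma 1 holds. The rest of the proof is unchanged, with $L+\beta$ in place of $L+1$ and with $\Phi$ as in (i). ∎
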